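\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\title{Elementary homology computations for complex braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the theorem of Callegaro and Marin on the second integral
homology of the complex braid groups $\B(e,e,r)$. It uses a presentation, Hopf's formula and
three explicit projective representations, and needs neither Garside theory nor a resolution.
The same argument gives the second homology of $\B(2e,e,r)$. We also obtain the
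homology of $\B(2e,e,r)$ over a finite field without any spectral sequence.

\tableofcontents

\section{Introduction}

\subsection{Presentation}
Our purpose is to find by direct arguments the homology groups that Callegaro and Marin
computed in \cite{CM} for the infinite series of complex braid groups.
Let $W\subset \mathrm{GL}_r(\C)$ be a finite group generated by pseudo-reflections. Its braid
group is the fundamental group of the space of regular orbits of $W$ \cite{BMR}. With 34
exceptions, an irreducible $W$ is one of the groups $G(de,e,r)$. The braid group $\B(de,e,r)$ is
the same for all $d>1$, so there are two families to consider, $\B(e,e,r)$ and $\B(2e,e,r)$.

Their rational homology is due to Lehrer \cite{Lehrer}. For the second integral homology, the two
families are treated separately in \cite{CM}. For $\B(e,e,r)$ the proof starts from the Garside
monoid of Corran and Picantin \cite{CP}, studies its parabolic submonoids, and works out up to
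dimension~$3$ the recursive differential of the Dehornoy--Lafont resolution \cite{DL}.
Neaime \cite{Neaime} extended that calculation to further Garside groups.
For $\B(2e,e,r)$ the homology modulo every prime is first extracted from a spectral sequence,
and $H_2$ then comes from a Bockstein computation. More recently, Bianchi, Callegaro, Caputi and
Salvatore \cite{BCCS} found the stable homology of both families by group completion, which
recovers $H_2$ for large $r$.

\subsection{Main results}
We write $\Z_n$ for $\Z/n\Z$. The main object of this paper is a new proof of the following
theorem of \cite{CM}.

\begin{theo}[Theorem \ref{t:eer}]\label{t:A}
For $e\ge1$ and $r\ge3$,
$$
H_2(\B(e,e,r),\Z)\simeq
\begin{cases}
\Z_e & \text{if } r=3,\\
\Z_e\times\Z_2^2 & \text{if } r=4 \text{ and } e \text{ is even},\\
\Z_e\times\Z_2 & \text{if } r=4 \text{ and } e \text{ is odd, or if } r\ge5.
\end{cases}
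$$
\end{theo}

The proof takes up sections \ref{s:hopf} and \ref{s:eer}. The braid relations of length three
in the presentation of \cite{CP} form a tree, so they can be made to hold exactly in any central
extension. A one-line identity then shows that the failure of the relations
$t_{i+1}t_i=t_1t_0$ is measured by a single commutator of order dividing $e$. The commutation
relations contribute at most two involutions. Three projective representations show that there
is no further relation between these classes. Adding one generator and one representation gives the
companion result of \cite{CM}.

\begin{theo}[Theorem \ref{t:2eer}]\label{t:B}
For $e\ge1$ and $r\ge2$,
$$
H_2(\B(2e,e,r),\Z)\simeq
\begin{cases}
\Z & \text{if } r=2 \text{ and } e \text{ is odd},\\
\Z^2 & \text{if } r=2 \text{ and } e \text{ is even, or if } r=3,\\
\Z^2\times\Z_2^2 & \text{if } r=4 \text{ and } e \text{ is even},\\
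\Z^2\times\Z_2 & \text{if } r=4 \text{ and } e \text{ is odd, or if } r\ge5.
\end{cases}
$$
\end{theo}

The method of normalizing lifts of generators, and the Clifford algebra representation used below,
go back to Schur \cite{Schur}. Multipliers of reflection groups were computed from presentations by
Read \cite{Read} and Howlett \cite{Howlett}. Hopf's formula and commutators of lifts were applied to
Artin groups and their quotients by Akita and Liu \cite{AL} and Akita \cite{Akita}. The identity
(\ref{e:key}) is essentially the computation by which Corran and Picantin check the relation
$(s_3t_1t_0)^2=(t_1t_0s_3)^2$. What we add is its use in a central extension, and the
representations that make the resulting bound sharp.

Section \ref{ss:modp} is independent of these arguments. It gives a short derivation of the
other general result of \cite{CM}, the homology of $\B(2e,e,r)$ over $\F_p$ in all dimensions
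(Theorem \ref{t:modp}). It rests on the description of braid group homology by a bar complex of
(quantum) divided powers, for which see \cite{Fuks,Vain,Cal,ETW}. Hoang \cite{Hoang} developed this
description in type $B$ and carried out the computation in characteristic~$0$. We do not revisit the machine
computations of \cite{CM} for the exceptional groups.

\section{Central extensions and Hopf's formula}\label{s:hopf}

\subsection{Defects of relations}
Let $B=F/N$ be a group given by generators and relations, $F$ being the free group on the
generators. Put $E=F/[F,N]$ and $Z=N/[F,N]$. Then $Z$ is central in $E$, the quotient $E/Z$ is $B$, and Hopf's
formula \cite[II.5.3]{Brown} reads
$$H_2(B,\Z)=Z\cap[E,E].$$
We write this group multiplicatively, and set $[a,b]=aba^{-1}b^{-1}$. Once a lift in $E$ is
chosen for each generator, every defining relation holds up to a factor in $Z$, which we call its
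\emph{defect}.

\begin{lemma}\label{l:hopf}
If, for some choice of lifts, all the defects lie in $H_2(B,\Z)$, then they generate it.
\end{lemma}
\begin{proof}
Let $Z_0$ be the subgroup generated by the defects. The lifts satisfy the relations in $E/Z_0$,
so $E/Z_0\simeq (Z/Z_0)\times B$. The derived subgroup of this product meets $Z/Z_0$ trivially,
whence $Z\cap[E,E]\subset Z_0$.
\end{proof}

The next lemma will dictate our choice of lifts.

\begin{lemma}\label{l:lift}
Suppose that $aba=\kappa\, bab$ in some group, with $\kappa$ central. There is exactly one central
element $\mu$ such that $b'=\mu b$ satisfies $ab'a=b'ab'$.
\end{lemma}
\begin{proof}
The condition reads $\mu\kappa=\mu^2$.
\end{proof}

By a \emph{projective representation} of $B$ we mean a choice of invertible elements of a complex
algebra, one for each generator, which satisfy the relations up to scalars. The resulting morphism on
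$F$ sends $N$ to scalars, so it kills $[F,N]$. It therefore defines a morphism $\rho$ on $E$, which
restricts to a character of $H_2(B,\Z)$.

\subsection{Commuting pairs}
If $g,h\in B$ commute, let $g\wedge h\in H_2(B,\Z)$ be the commutator of a lift of $g$ and a
lift of $h$. It does not depend on the lifts. Being central, it is multiplicative in each variable
and unchanged when $g$ and $h$ are conjugated by the same element. Also
$h\wedge g=(g\wedge h)^{-1}$.

\begin{lemma}\label{l:wedge}
Let $a,b\in B$ satisfy $aba=bab$.
\begin{enumerate}
\item If $g$ commutes with $a$ and $b$, then $g\wedge a=g\wedge b$.
\item If $ac=ca$ and $bcb=cbc$, then $(c\wedge a)^2=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), conjugation by $ab$ fixes $g$ and takes $a$ to $b$. For (2), put $h=bacb=bcab$. Then
$ha=bc\,bab=cbc\,ab=ch$, and symmetrically $hc=ah$. So conjugation by $h$ exchanges $a$ and $c$, and
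$c\wedge a=a\wedge c$.
\end{proof}

\section{The groups $\B(e,e,r)$}\label{s:eer}

\subsection{The Corran--Picantin presentation}
Let $r\ge3$ and $I=\Z_e$. By \cite[Theorem 2.1]{CP}, the group $B=\B(e,e,r)$ has generators
$t_i$ ($i\in I$) and $s_3,\dots,s_r$, with defining relations
\begin{itemize}
\item[(R1)] $s_3t_is_3=t_is_3t_i$, \ and \ $s_ks_{k+1}s_k=s_{k+1}s_ks_{k+1}$;
\item[(R2)] $s_kt_i=t_is_k$ for $k\ge4$, \ and \ $s_ks_l=s_ls_k$ for $k\ge l+2$;
\item[(R3)] $t_{i+1}t_i=t_1t_0$.
\end{itemize}
This is all we need to know about $B$. For use in section \ref{s:2eer}, note that
\S\ref{ss:gens} applies word for word when $I=\Z$, and when the presentation has additional generators and relations.

\subsection{Generators for the second homology group}\label{ss:gens}
The pairs of generators that occur in (R1) are the edges of a tree. Let $S_3\in E$ be the image of
the free generator $s_3$. Applying Lemma \ref{l:lift} along the tree, starting from $s_3$, we find
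\emph{unique} lifts $T_i$ of the $t_i$ and $S_k$ of the $s_k$ ($k\ge4$) for which (R1) holds
in $E$. It remains to find the defects of (R3) and (R2).

\begin{prop}\label{p:z}
There is $z\in H_2(B,\Z)$ such that $T_{i+1}T_i=z^i\,T_1T_0$ for every integer $i$.
\end{prop}
\begin{proof}
Put $D_i=T_{i+1}T_i$. Two applications of (R1) give
\begin{equation}\label{e:key}
(S_3T_{i+1}T_iS_3)\,T_i=S_3T_{i+1}S_3T_iS_3=T_{i+1}\,(S_3T_{i+1}T_iS_3).
\end{equation}
The $D_i$ all lift $t_1t_0$, so they differ by central factors. Hence the single element
$V=S_3D_0S_3$ conjugates $T_i$ to $T_{i+1}$ for every $i$, and therefore $D_i$ to $D_{i+1}$.
Thus $z=D_1D_0^{-1}=[V,D_0]$ lies in $Z\cap[E,E]$. Conjugating $D_1=zD_0$ by $V^i$ gives
$D_{i+1}=zD_i$.
\end{proof}

For $r\ge4$ put $c_i=s_4\wedge t_i$. For $r=3$ there is no relation (R2), and we put $c_i=1$.

\begin{prop}\label{p:c}
We have $c_i^2=1$ and $c_{i+2}=c_i$. Every relation {\rm(R2)} has defect $c_0$ or $c_1$,
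and $c_0=c_1$ if $r\ge5$.
\end{prop}
\begin{proof}
Let $r\ge4$. Lemma \ref{l:wedge}(2), applied to $t_i,s_3,s_4$, gives $c_i^2=1$. From
$t_{i+2}t_{i+1}=t_{i+1}t_i$ we get $c_{i+2}c_{i+1}=c_{i+1}c_i$. This settles $r=4$. If $r\ge5$, repeated use of Lemma
\ref{l:wedge}(1) gives, for $k\ge5$ and $3\le l\le k-2$,
$$
c_i=s_4\wedge t_i=s_k\wedge t_i=s_k\wedge s_3=s_k\wedge s_l .
$$
So all these elements are equal.
\end{proof}

\subsection{Three projective representations}\label{ss:reps}
By Lemma \ref{l:hopf}, $H_2(B,\Z)$ is generated by $z,c_0,c_1$. Since indices are taken modulo
$e$, we have $z^e=1$, and $c_1=c_0$ when $e$ is odd. We now show that there are no relations beyond
those already found.

Each representation $\rho$ below satisfies (R1) exactly. By the uniqueness in Lemma \ref{l:lift},
it sends $T_i$ and $S_k$ to the very elements assigned to $t_i$ and $s_k$. So $\rho(z)$ and
$\rho(c_i)$ are read off from the scalars in (R3) and (R2).

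\medskip\noindent
\emph{A monomial representation.}
Let $\zeta=\exp(2\pi\sqrt{-1}/e)$, and consider the vector space with basis
$|a_1,\dots,a_r\rangle$, where $a_k\in I$. Let $X$ be the operator that adds $1$ to $a_1$.
For $2\le k\le r$ let $P_k$ act on the positions $k-1$ and $k$ by
$$|a,b\rangle\mapsto\zeta^a\,|b,a\rangle .$$
On the three positions concerned, $P_kP_{k+1}P_k$ and $P_{k+1}P_kP_{k+1}$ both send $|a,b,c\rangle$ to
$\zeta^{2a+b}|c,b,a\rangle$. Operators on disjoint positions commute. In particular $X$
commutes with $P_3,\dots,P_r$. It follows that
$$\rho_1:\quad t_i\mapsto X^{-i}P_2X^i,\qquad s_k\mapsto P_k$$
satisfies (R1) and (R2) exactly. On the first two positions, $t_i$ acts by
$|a,b\rangle\mapsto\zeta^{a+i}|b-i,a+i\rangle$, so $t_{i+1}t_i$ acts by
$$|a,b\rangle\mapsto\zeta^{i}\cdot\zeta^{a+b+1}\,|a-1,b+1\rangle .$$
Thus (R3) holds up to scalars, and $\rho_1(z)=\zeta$.

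\medskip\noindent
\emph{Two spin representations.}
Let $r\ge4$. Take the Clifford algebra on anticommuting generators $\gamma_1,\dots,\gamma_r$ of square $1$,
and put $\theta_k=(\gamma_{k-1}-\gamma_k)/\sqrt2$ for $2\le k\le r$. Then $\theta_k^2=1$, and
$\theta_k,\theta_l$ anticommute for $|k-l|\ge2$. Moreover
$\theta_k\theta_{k+1}+\theta_{k+1}\theta_k=-1$, whence
$$\theta_k\theta_{k+1}\theta_k=-\theta_k-\theta_{k+1}=\theta_{k+1}\theta_k\theta_{k+1}.$$
So the following assignments satisfy (R1) exactly, and (R2), (R3) up to sign:
$$
\begin{array}{llll}
\rho_2: & s_k\mapsto\theta_k, & t_i\mapsto\theta_2; & \\[2pt]
\rho_3: & s_k\mapsto\theta_k, & t_{2i}\mapsto\theta_2,\quad t_{2i+1}\mapsto\theta_4 &
\quad(\text{only for } r=4 \text{ and } e \text{ even}).
\end{array}
$$

The values of the three characters are listed in Table \ref{tab:values}.

\begin{table}[ht]
$$
\begin{array}{|c|l|rrr|}
\hline
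 & \text{defined for} & z & c_0 & c_1\\
\hline
\rho_1 & r\ge3 & \zeta & 1 & 1\\
\rho_2 & r\ge4 & 1 & -1 & -1\\
\rho_3 & r=4,\ e\text{ even} & -1 & -1 & 1\\
\hline
\end{array}
$$
\caption{Three characters of $H_2(B,\Z)$}\label{tab:values}
\end{table}

\begin{theo}\label{t:eer}
The group $H_2(\B(e,e,r),\Z)$ is
\begin{itemize}
\item $\langle z\rangle\simeq\Z_e$ for $r=3$;
\item $\langle z\rangle\times\langle c_0\rangle\times\langle c_1\rangle\simeq\Z_e\times\Z_2^2$
for $r=4$ and $e$ even;
\item $\langle z\rangle\times\langle c_0\rangle\simeq\Z_e\times\Z_2$ in all other cases with $r\ge4$.
\end{itemize}
\end{theo}
\begin{proof}
In each case we have seen that the listed elements generate, and that $z^e=c_i^2=1$. Suppose that
$z^ac_0^mc_1^n=1$, where the exponent of an unlisted element is $0$. Applying $\rho_1$ shows that
$e$ divides $a$, so $c_0^mc_1^n=1$. If $r\ge4$, then $\rho_2$ shows that $m+n$ is even. If $r=4$
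and $e$ is even, then $\rho_3$ shows moreover that $m$ is even. In every case the relation is
trivial.
\end{proof}

\section{Homology of $\B(2e,e,r)$}\label{s:2eer}

\subsection{Preliminaries}
Let $\Art_r$ be the Artin group of type $B_r$. We call its standard generators
$x,t_0,s_3,\dots,s_r$, in this order, with $(xt_0)^2=(t_0x)^2$. By \cite[\S3]{BMR}, $\B(2e,e,r)$ is
the kernel of the morphism $\Art_r\to\Z_e$ that sends $x$ to $1$ and the other generators to~$0$.

Let $A$ be the group defined by (R1)--(R3) with $I=\Z$. Form $A\rtimes\langle x\rangle$, where
$x^{-1}t_ix=t_{i+1}$ and $x$ commutes with the $s_k$. If we eliminate the $t_i$ with $i\neq0$, then
(R3) says that $x$ commutes with $x^{-1}t_0xt_0$, and we are left with the presentation of
$\Art_r$. Hence $\B(2e,e,r)=A\rtimes\langle y\rangle$ with $y=x^e$. This group is presented by
(R1)--(R3), with $I=\Z$, together with
\begin{itemize}
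\item[(R4)] $yt_iy^{-1}=t_{i-e}$, \ and \ $ys_ky^{-1}=s_k$.
\end{itemize}
This presentation is due to Corran, Lee and Lee \cite{CLL}.

\subsection{The second homology group}
Let $B=\B(2e,e,r)$ with $r\ge3$, and take $T_i,S_k,z,c_i$ as in \S\ref{ss:gens}. Let $Y\in E$ be
a lift of $y$, and put $\lambda=y\wedge s_3$. The elements $\lambda^{-1}YT_{i+e}Y^{-1}$ and
$\lambda^{-1}YS_kY^{-1}$ are lifts of $t_i$ and $s_k$ that satisfy (R1), and the lift of $s_3$ among
them is $S_3$. By uniqueness they are $T_i$ and $S_k$. So every relation (R4) has defect $\lambda$, and
Lemma \ref{l:hopf} shows that $z,\lambda,c_0,c_1$ generate $H_2(B,\Z)$. Conjugation by $y$ gives
$c_i=c_{i-e}$, so again $c_1=c_0$ when $e$ is odd.

We define $\rho_1$ as in \S\ref{ss:reps}, now with $I=\Z$ and $\zeta=2$, and send $y$ to $X^e$. We extend
$\rho_2$ and $\rho_3$ by $y\mapsto1$. All three satisfy (R4) exactly, so they are trivial on $\lambda$, and Table
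\ref{tab:values} remains valid. Finally, on the space with basis $|n\rangle$, $n\in\Z$, let $\rho_4$ send every
$t_i$ and $s_k$ to the shift $|n\rangle\mapsto|n+1\rangle$, and $y$ to
$|n\rangle\mapsto2^n|n\rangle$. This projective representation is trivial on $z,c_0,c_1$, and $\rho_4(\lambda)=2$.

\begin{theo}\label{t:2eer}
The groups $H_2(\B(2e,e,r),\Z)$ are as stated in Theorem \ref{t:B}. For $r\ge3$, the
elements $z$ and $\lambda$ generate the factor $\Z^2$, and $c_0,c_1$ generate the torsion.
\end{theo}
\begin{proof}
Let $r\ge3$. In a relation $z^a\lambda^bc_0^mc_1^n=1$, the characters $\rho_1$ and $\rho_4$ force
$a=b=0$. We conclude with $\rho_2$ and $\rho_3$ as in Theorem \ref{t:eer}.

For $r=2$ the group $A$ is free on $t_0,t_1$. By the Wang sequence of $A\rtimes\langle y\rangle$,
$H_2(B,\Z)$ is the subgroup of $H_1(A,\Z)=\Z^2$ fixed by $y$. In $H_1(A,\Z)$ we have $t_{i+2}=t_i$.
So $y$ acts trivially if $e$ is even, and exchanges the two basis vectors if $e$ is odd.
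\end{proof}

\subsection{Coefficients in a finite field}\label{ss:modp}
Fix a prime $p$ and let $R=\F_p[\tau^{\pm1}]$. We let $x$ act on $R$ by $\tau$ and the other generators of
$\Art_r$ act trivially (the variable $t$ of \cite{CM} is $-\tau$). Shapiro's lemma gives
$$H_*(\B(2e,e,r),\F_p)=H_*(\Art_r,R/(\tau^e-1)).$$

\medskip\noindent
\emph{The Salvetti complex.}
Number the generators of $\Art_r$ from $1$ to $r$. A subset $J\subset\{1,\dots,r\}$ is encoded by a
sequence $(n_0;n_1,\dots,n_k)$ of sum $r$, with $n_0\ge0$ and $n_1,\dots,n_k\ge1$: the numbers missing from $J$ are
$1+n_0+\dots+n_l$ for $0\le l<k$. With the usual $q$-factorials, put
$$W_J=[n_0]_q!\cdots[n_k]_q!\ \prod_{i=0}^{n_0-1}(1-\tau q^i).$$
By \cite{Sal,CMS}, the homology of $\Art_r$ with coefficients in an $R$-module $L$ is that of
$C(r)\otimes_RL$. Here $C(r)$ is free over $R$ on symbols $[J]$ of dimension $|J|=r-k$, and
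$$
\partial[J]=\sum_{\nu\in J}(-1)^{\#\{\mu\in J\,:\,\mu<\nu\}}
\Bigl(\frac{W_J}{W_{J\setminus\nu}}\Bigr)_{q=-1}[J\setminus\nu].
$$

Removing $\nu$ splits some $n_l$ into two parts $a,b$. The sign is $(-1)^{\nu-1-l}$, and it becomes
$(-1)^l$ after we multiply each $[J]$ by $\prod_{\mu\notin J}(-1)^{\mu-1}$. For $l>0$ the coefficient is the
Gaussian binomial $\qbin{a+b}{a}_{-1}$. It vanishes if $a$ and $b$ are both odd, and equals
$\binom{\lfloor a/2\rfloor+\lfloor b/2\rfloor}{\lfloor a/2\rfloor}$ otherwise. For $l=0$ there is an extra
factor $\prod_{i=a}^{a+b-1}(1-(-1)^i\tau)$. Unless $a$ and $b$ are both odd, this factor equals
$$\pi_b=(1-\tau)^{\lceil b/2\rceil}(1+\tau)^{\lfloor b/2\rfloor}.$$

Let $\Gamma$ be the commutative $R$-algebra with basis $g_0=1,g_1,g_2,\dots$ and product
$g_ag_b=\qbin{a+b}{a}_{-1}g_{a+b}$. We give $g_n$ the \emph{weight} $n$. The map $g_b\mapsto\pi_bg_b$ is an algebra
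endomorphism. Let $M$ be $\Gamma$, viewed as a $\Gamma$-module through this endomorphism. The previous
paragraph says that $C(r)$ is the $R$-dual of the weight $r$ part of the normalized bar complex for
$\mathrm{Tor}^\Gamma(M,R)$, with $[J]$ dual to $g_{n_0}\otimes\dots\otimes g_{n_k}$. Up to homotopy
equivalence, we may therefore replace the bar resolution of $R$ by any weight-graded free resolution.

\medskip\noindent
\emph{A smaller complex.}
The $g_{2n}$ span a divided power algebra, while $g_1^2=0$ and $g_1g_{2n}=g_{2n+1}$. Put
$$
w_0=1,\qquad w_j=2p^{j-1}\ \ (j\ge1),\qquad m_j=w_{j+1}/w_j,\qquad f_j=\pi_{w_j}.
$$
Thus $f_0=1-\tau$, and $f_j=(1-\tau^2)^{p^{j-1}}$ for $j\ge1$. The standard decomposition of divided powers in
characteristic $p$ gives $\Gamma=\bigotimes_{j\ge0}R[g_{w_j}]/(g_{w_j}^{m_j})$, and $M$ factors in the same way.

Consider the $j$-th factor, and write $g=g_{w_j}$, $m=m_j$. Over it, $R$ has the periodic resolution
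with one generator $\epsilon_k$ in each degree $k$, where $d\epsilon_{2l+1}=g\epsilon_{2l}$ and
$d\epsilon_{2l+2}=g^{m-1}\epsilon_{2l+1}$. Tensoring it with the $j$-th factor of $M$, we get a complex
$K_j$ with $R$-basis $g^i\epsilon_k$, $0\le i<m$. The only nonzero values of its differential on this basis are
\begin{equation}\label{e:pairs}
g^i\epsilon_{2l+1}\mapsto f_j\cdot g^{i+1}\epsilon_{2l}\quad(0\le i\le m-2),\qquad
\epsilon_{2l+2}\mapsto f_j^{m-1}\cdot g^{m-1}\epsilon_{2l+1}.
\end{equation}
Every basis element other than $\epsilon_0$ occurs exactly once here. Hence
$K_j=R\epsilon_0\oplus K_j'$, where $K'_j$ is a direct sum of shifted two-term complexes
$D(f)=(R\xrightarrow{f}R)$ with $f=f_j$ or $f=f_j^{m_j-1}$. The bar complex is homotopy equivalent to
\begin{equation}\label{e:tensor}
\bigotimes_{j\ge0}K_j=R\ \oplus\ \bigoplus_{j\ge0}\Bigl(K_j'\otimes\bigotimes_{i>j}K_i\Bigr),
\end{equation}
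where only finitely many factors matter in each weight. If $f$ divides $f'$, a change of basis gives
$D(f)\otimes D(f')\simeq D(f)\otimes D(0)$. Now $f_j$ and $f_j^{m_j-1}$ divide $f_i$ for $i>j$. So in the $j$-th summand
of (\ref{e:tensor}) we may replace the differentials of all the $K_i$, $i>j$, by zero. The complex
(\ref{e:tensor}) is then a direct sum of $R$ and of two-term complexes, and we only have to count them.

We record an element of weight $r$ and degree $k$ by the monomial $u^{r-k}v^r$. In $K_j$ the elements
$g$, $\epsilon_1$, $\epsilon_2$ give respectively
$$(uv)^{w_j},\qquad \xi_j=u^{w_j-1}v^{w_j},\qquad \eta_j=u^{w_{j+1}-2}v^{w_{j+1}}.$$
The sources of the two kinds of arrows in (\ref{e:pairs}), and the basis of $\bigotimes_{i>j}K_i$, are then
counted by the series
$$
\alpha_j=\frac{\xi_j}{1-\eta_j}\sum_{i=0}^{m_j-2}(uv)^{iw_j},\qquad
\beta_j=\frac{\eta_j}{1-\eta_j},\qquad
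\Pi_j=\frac1{1-(uv)^{w_{j+1}}}\prod_{i>j}\frac{1+\xi_i}{1-\eta_i}.
$$
In the next statement, a term $n\,u^iv^r$ in front of a module stands for $n$ copies of that module in
$H_i(\B(2e,e,r),\F_p)$. We set $\B(2e,e,1)=\langle x^e\rangle$.

\begin{theo}\label{t:modp}
For every prime $p$ and every $e\ge1$ there is an isomorphism of bigraded $R$-modules
$$
\bigoplus_{r\ge1}H_*(\B(2e,e,r),\F_p)\simeq\bigoplus_{j\ge0}(1+u)\,\Pi_j\cdot
\Bigl(\alpha_j\cdot\frac{R}{(f_j,\tau^e-1)}\ \oplus\ \beta_j\cdot\frac{R}{(f_j^{m_j-1},\tau^e-1)}\Bigr).
$$
The Poincar\'e series is obtained by replacing each quotient of $R$ by its dimension. If $p^h$ is the
largest power of $p$ dividing $e$, these dimensions are $1$ for $j=0$, and are given for $j\ge1$ by
$$
\dim\frac{R}{((1-\tau^2)^n,\tau^e-1)}=
\begin{cases}
\min(2n,2^h) & \text{if } p=2,\\
\gcd(2,e)\min(n,p^h) & \text{if } p>2.
\end{cases}
$$
\end{theo}
\begin{proof}
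In positive weight, (\ref{e:tensor}) is a sum of complexes $D(f_j)$ and $D(f_j^{m_j-1})$, whose sources
are counted by $\alpha_j\Pi_j$ and $\beta_j\Pi_j$. A copy of $D(f)$ with source $u^iv^r$ dualizes
to a copy of $D(f)$ in dimensions $i+1$ and $i$ of a complex homotopy equivalent to $C(r)$. The kernel and the cokernel
of $f$ on $R/(\tau^e-1)$ are both isomorphic to $R/(f,\tau^e-1)$. This proves the decomposition. The
dimensions follow from $\tau^e-1=(\tau^{e/p^h}-1)^{p^h}$, where $\tau^{e/p^h}-1$ has simple roots.
\end{proof}

\begin{remark}\rm
The cyclic summands above come from those of the $E^\infty$ page in \cite{CM}, regrouped according to their
annihilators. For $p=2$ we have $\eta_j=\xi_j^2$, and the Poincar\'e series becomes
$$
(1+u)\sum_{j\ge0}\frac{2^{\min(j,h)}\,\xi_j}{1-(uv)^{2^{j+1}}}\prod_{i\ge j}\frac1{1-\xi_i}.
$$
Up to a shift in $v$ and the term $r=0$, this is the series of \cite{CM}. For odd $p$, some of the values
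printed in the November 2010 version of \cite{CM} need correcting. For instance, with $e$ odd,
$H_6(\B(2e,e,6),\F_3)$ has dimension $3$ or $1$ according to whether $3$ divides $e$ or not. The value $2$ tabulated
there is impossible for $e=1$, since $C(6)$ has a single cell of dimension $6$.
\end{remark}

\end{document}
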